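# Randomized Determinization of Büchi Automata Is Superexponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinizing a Büchi automaton with $n$ states takes $2^{\Theta(n\log n)}$ states, whereas on finite words $2^n$ states suffice. Several restricted forms of nondeterminism aim to avoid this blow-up, and recent ones resolve choices by coin tosses. We prove that no randomized construction with bounded error achieves $2^{O(n)}$ states. There are Büchi automata with $n+1$ states for which every equivalent probabilistic automaton needs $(\log n)^{(1-o(1))n}$ states. This holds for every Muller acceptance condition and every constant two-sided error below $1/2$. For stochastically resolvable automata, we prove a lower bound of $n!$, which is tight up to the constant in the exponent. The two bounds need different arguments: the languages that witness the second one have zero-error probabilistic parity automata with $4^n$ states.

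## 1. Introduction

On finite words, nondeterminism is removed by the subset construction. On infinite words, removing it costs more. A nondeterministic Büchi word automaton (NBW) with $n$ states has an equivalent deterministic Rabin or parity automaton with $2^{O(n\log n)}$ states [Saf88, Pit07], and this is optimal [Mic88, Löd99, CZ09]. Synthesis and probabilistic model checking cannot use arbitrary nondeterministic automata. One therefore looks for automata that can play the role of deterministic ones and are cheaper to construct.

*History deterministic* (HD) automata resolve their choices according to the prefix read so far [HP06]. *Good-for-MDPs* (GFM) automata need to do so only on words generated by a finite Markov decision process, and can be obtained from NBWs with $2^{O(n)}$ states [CY95, HPS+20]. Abu Radi, Kupferman, and Leshkowitz organize such notions into a hierarchy, and relate the level of an automaton to the probability that a random run is accepting [AKL25]. In their analysis, the input word is random too.

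Subsequent work lets the automaton toss coins on a *worst-case* word. An automaton is *stochastically resolvable* (SR) if a randomized strategy almost surely produces an accepting run on each word in its language. Henzinger, Prakash, and Thejaswini show that SR Büchi automata can be exponentially smaller than HD ones [HPT25]. The canonical automata of Casares, Löding, and Walukiewicz are *0-1 probabilistic*: on each word, a random run almost surely gives the correct answer [CLW26]. The most liberal notion of this kind is a probabilistic automaton [Rab63, BGB12] that may err in both directions with a constant probability.

We ask whether coin tosses can reduce the cost of Büchi determinization to that of a subset construction. Our results are as follows (see Table 1).

**Probabilistic automata.** Our main result is a negative answer. For a language $L_n$ that has an NBW with $n+1$ states, every bounded-error probabilistic automaton needs $2^{\Omega(n\log\log n)}$ states. We allow arbitrary real transition probabilities and arbitrary Muller conditions. It suffices that some constant separates the acceptance probabilities of words in $L_n$ from those of other words. Such a separation is necessary for the result, since acceptance with merely positive probability can be achieved with $2^{O(n)}$ states [BGB12]. To the best of our knowledge, no superexponential bound was known even for zero error. We do not know whether our bound is tight.

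**Stochastically resolvable automata.** Here we determine the cost. SR automata need $n!$ states, for every Muller condition, even when the strategy has infinite memory.

**Why a new technique is needed.** We show that the languages behind the $n!$ bound have zero-error probabilistic parity automata with $4^n$ states. Thus, randomization does defeat some factorial lower bounds. Indeed, pumping arguments produce a run that gives the wrong answer, but such runs may have probability $0$. Arguments about the information carried by a prefix do not help either, as the set of reachable states summarizes a prefix in $n$ bits. Our proof shows that a small automaton can distinguish only a few kinds of states of the NBW. It then repeatedly restricts the input so that the number of kinds drops by one.

| Target automaton | Number of states | Reference |
|---|---|---|
| deterministic parity | $2^{\Theta(n\log n)}$ | [Löd99, Pit07] |
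| SR Muller | $2^{\Theta(n\log n)}$ | Theorem 3.1 |
| bounded-error probabilistic Muller | $2^{\Omega(n\log\log n)}$ | Theorem 4.1 |
| GFM Büchi | $2^{O(n)}$ | [CY95, HPS+20] |

*Table 1. The cost of translating an NBW with $n$ states.*

## 2. Preliminaries

### 2.1. Automata

Let $[n]=\{1,\dots,n\}$. Permutations act on the right, $S_n$ is the symmetric group, and logarithms are to base $2$.

Acceptance is transition-based. A run of an NBW is accepting if it takes accepting transitions infinitely often. In a *Muller* automaton, each transition emits a subset of a finite set $\Gamma$ of *colors*. A run is accepting if the set of colors emitted infinitely often belongs to a given family $\alpha\subseteq 2^\Gamma$. This covers the Büchi, parity, Rabin, and Streett conditions, on states or on transitions. In a *parity* automaton, colors are numbers, and the largest color emitted infinitely often must be even.

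Consider a nondeterministic automaton that has a transition for every state and letter. A *resolver* maps a finite run and the next letter to a distribution on the available transitions. The automaton is SR if some resolver produces, on every word in the language, an accepting run with probability $1$. Unlike [HPT25], we do not require the resolver to have finite memory.

### 2.2. The full Büchi language

We use full automata [SS78, Yan08]. The alphabet $\Sigma_n$ consists of all $n\times n$ matrices over $\{0,1,2\}$. We call the elements of $[n]$ *strands*. A letter $M$ has an *edge* from strand $x$ to strand $y$ if $M(x,y)>0$, and the edge is *marked* if $M(x,y)=2$. A word thus describes a layered graph.

The language $L_n\subseteq\Sigma_n^\omega$ contains the words whose graph has an infinite path, starting in any layer, with infinitely many marked edges. It is recognized by an NBW with a state for each strand and one waiting state. Membership in $L_n$ does not depend on any finite prefix.

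The *product* of a nonempty finite word is the letter with an edge $x\to y$ whenever the word has a path from $x$ in its first layer to $y$ in its last. The edge is marked if some such path has a marked edge. Cutting an infinite word into finite factors and replacing each by its product preserves membership in $L_n$.

A permutation $\pi$ is viewed as the letter with unmarked edges $x\to x\pi$. The letters $\pi M$ and $M\pi$ are defined by $(\pi M)(x,y)=M(x\pi,y)$ and $(M\pi)(x,y\pi)=M(x,y)$. Concatenation is denoted by a dot.

### 2.3. Probability

A *kernel* on a finite set $Q$ maps each state to a distribution on $Q\times2^\Gamma$, describing the next state and the emitted colors. The kernel $TT'$ applies $T$, then $T'$, and emits the union of the two sets of colors. We say that $T$ *leads* from $q$ to $q'$ if $q'$ has positive probability in $T(q)$.

A *probabilistic Muller word automaton* (PMW) is $\mathcal P=\langle\Sigma,Q,\nu,(T_a)_{a\in\Sigma},\alpha\rangle$, where $\nu$ is an initial distribution and each $T_a$ is a kernel. We extend $T$ to finite words, and say that a word $w$ leads from $q$ to $q'$ if $T_w$ does. For an infinite word $w$, let $\mathcal P(w)$ be the probability that the run on $w$ is accepting. The *gap* of a PMW over $\Sigma_n$ is
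$$\inf_{w\in L_n}\mathcal P(w)-\sup_{w\notin L_n}\mathcal P(w).$$
A PMW that recognizes $L_n$ with error at most $\varepsilon$ on every word has gap at least $1-2\varepsilon$.

The *classes* of a kernel $U$ are the ergodic strongly connected components of the graph in which $q$ has an edge to $q'$ when $U$ leads from $q$ to $q'$. For a class $C$, let $\mu_C$ be its stationary distribution, and let $A(C)$ be the set of colors that $U$ can emit from states of $C$. Let $\mathrm{Id}$ be the kernel of the empty word, and define
$$U^\infty=\lim_{t\to\infty}\big((\mathrm{Id}+U)/2\big)^t .$$
To see that the limit exists, consider the lazy Markov chain on $Q\times 2^\Gamma$ that records the state and the colors emitted so far. Its ergodic components are the sets $C\times\{A\}$ with $A\supseteq A(C)$, and they are aperiodic. This also gives the following properties.

- The kernel $U^\infty$ leads from $q$ only to classes that are reachable from $q$.
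- Conditioned on the class $C$ reached and on the emitted colors, the new state has distribution $\mu_C$.
- From a state in a class $C$, the emitted set is exactly $A(C)$.

For a nonempty set $W$ of finite words, let $U_W$ be the mixture of the kernels $T_w$, for $w\in W$, with weights proportional to $(2|\Sigma|)^{-|w|}$. The *$W$-classes* are the classes of $U_W$. A kernel is *$W$-realizable* if it is in the closed convex hull of $\{T_w:w\in W\}$. A product of realizable kernels is realizable by the concatenation of the corresponding sets. If $U$ is $W$-realizable, then $U^\infty$ is $W^*$-realizable.

**Lemma 2.1.** *Let $\mathcal P$ be a PMW over $\Sigma_n$ with gap $\gamma$.*

1. *Suppose that for each $M\in\Sigma_k$ we have a set $W_M\subseteq\Sigma_n^+$ and a $W_M$-realizable kernel $X_M$. Suppose also that whenever $w_t\in W_{M_t}$ for all $t$, we have $w_1\cdot w_2\cdots\in L_n$ iff $M_1\cdot M_2\cdots\in L_k$. Let $\nu'$ be the distribution of the state after a $\Sigma_n^*$-realizable kernel $Y$ is applied to $\nu$. Then $\mathcal P'=\langle\Sigma_k,Q,\nu',(X_M),\alpha\rangle$ has gap at least $\gamma$.*
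2. *If, in addition, $Y$ and all the $X_M$ are products whose last factor is the same kernel $U^\infty$, then $\mathcal P'$ has the same acceptance probabilities as its* quotient. *The states of the quotient are the classes of $U$. From a class $C$, it applies $X_M$ to $\mu_C$ and retains the class reached and the colors emitted.*
3. *Conditioning $\nu$ on a set of probability at least $1-\eta$, for $\eta<\gamma$, results in gap at least $\gamma-\eta$.*

*Proof.* For (1), fix a word $M_1\cdot M_2\cdots$ and $\delta>0$. Choose independent random words $w_0\in\Sigma_n^*$ and $w_t\in W_{M_t}$ whose averaged kernels are, from every state, within total variation distance $\delta 2^{-t}$ of $Y$ and $X_{M_t}$, respectively. A step-by-step coupling shows that the expectation of $\mathcal P(w_0\cdot w_1\cdots)$ is within $2\delta$ of $\mathcal P'(M_1\cdot M_2\cdots)$. Every outcome $w_0\cdot w_1\cdots$ is in $L_n$ iff $M_1\cdot M_2\cdots$ is in $L_k$. As $\delta$ is arbitrary, the claim follows.

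For (2), conditioned on all the classes and colors seen so far, the current state of $\mathcal P'$ has distribution $\mu_C$, for the current class $C$. For (3), the discarded initial states contribute at most $\eta$ to any difference of two acceptance probabilities, and normalization only increases a positive difference. ∎

## 3. Resolving Nondeterminism versus Replacing It

An SR automaton has no accepting run on a word outside its language. A zero-error probabilistic automaton may have such runs, provided they have probability $0$. In this section we show that the difference matters.

Let $\Pi_n\subseteq\Sigma_n$ consist of the letters with at most one nonzero entry in each row and column, and let $L'_n=L_n\cap\Pi_n^\omega$. On diagonal letters, $L'_n$ is the Rabin condition with $n$ pairs.

**Theorem 3.1. [Stochastic Resolvability]** *Every SR Muller automaton for $L'_n$ has at least $n!$ states.*

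*Proof.* Let $z$ be a word of permutations whose product is the identity and such that every permutation is the product of a prefix of $z$. Let $a_j$ be the letter with a marked edge $j\to j$ and unmarked edges $x\to x$ for $x>j$. Let $b_j=a_j\cdot z$.

A *$j$-loop* is a cycle of the automaton such that its label is in $\{b_1,\dots,b_j\}^+$ and includes $b_j$, its set of colors is in $\alpha$, and, if $j>1$, it has a $(j-1)$-loop as a contiguous part.

Fix a resolver that witnesses SRness. We claim that for all $j\in[n]$, $x\in\Pi_n^*$, and $\eta>0$, there is $y\in\{b_1,\dots,b_j\}^*$ such that, with probability at least $1-\eta$, the run on $x\cdot y$ traverses a $j$-loop while reading $y$.

The proof is by induction on $j$. Consider $w=x\cdot b_j\cdot y_1\cdot b_j\cdot y_2\cdots$. For $j=1$, the words $y_t$ are empty. For $j>1$, the word $y_t$ is given by the claim for $j-1$, the prefix that precedes $y_t$, and error $2^{-t}$. The path through strand $j$ shows that $w\in L'_n$, so the run is almost surely accepting. For $j>1$, by the Borel–Cantelli lemma, it almost surely traverses infinitely many $(j-1)$-loops. Some state occurs at the beginning of infinitely many factors $b_j$, and two sufficiently late and distant such occurrences delimit a $j$-loop. Hence a long enough prefix of $w$ proves the claim.

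In particular, there are reachable cycles $\ell_1,\dots,\ell_n$, each contained in the next, such that $\ell_j$ is a $j$-loop. Consider a part of $\ell_1$ labeled $z$. If there are fewer than $n!$ states, two prefixes of $z$ with different products end in the same state. Repeating the cycle between them replaces $z$ by a word $z'$ whose product $\pi$ is not the identity. It does not change the set of colors of any $\ell_j$.

Let $j$ be the largest strand moved by $\pi$, and let $u$ be the label of the modified $\ell_j$. The automaton accepts a word with suffix $u^\omega$. Replace the factors $z$ and $z'$ of $u^\omega$ by their products. The strands larger than $j$ then have no marked edges and are disconnected from the others. An infinite path in the other strands must be on strand $j$ at every letter $a_j$. But $z'$ sends it to $j\pi<j$, where it is cut no later than the next $a_j$. Thus $u^\omega\notin L'_n$, a contradiction. ∎

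The next construction is a randomized variant of the latest appearance record [GH82], in which each name is replaced by one random bit.

**Theorem 3.2.** *There is a probabilistic parity automaton with at most $4^n$ states that accepts the words in $L'_n$ with probability $1$ and the other words in $\Pi_n^\omega$ with probability $0$.*

*Proof.* Extend the edges of each letter to a permutation in a fixed way. These permutations partition the vertices of the graph of a word into $n$ *tracks*. At each letter, a track is *marked* if its outgoing edge is marked, and *cut* if it has no outgoing edge. A word is in $L'_n$ iff some track is marked infinitely often and cut only finitely often.

A state consists of a bit for each track, stored at its current strand, and a list of $n$ bits with the same number of ones. Initially all bits are $0$. The *depth* of a track is the first index in the list that holds its bit. On each letter, the automaton emits the color $1$ and handles the marked and cut tracks one at a time:

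- For a marked track of depth $d$, it emits $2d$.
- For a cut track of depth $d$, it emits $2d+1$ and deletes entry $d$ of the list. It then gives the track a fresh uniform bit, and inserts this bit at the front of the list.

Fix a word. Let $A$ be the set of tracks that are cut infinitely often, let $j=|A|$, and consider a time after which only tracks in $A$ are cut. From then on, if $h$ tracks in $A$ have the bit $b$, call the first $h$ entries with value $b$ *live*. A cut deletes a live entry and inserts a live entry, and does not change the status of other entries.

Take any sequence of times such that all tracks in $A$ are cut between consecutive ones. The vectors of bits of $A$ at these times, from the second time on, are independent and uniform. So, almost surely, these bits are infinitely often all $0$ and infinitely often all $1$. Consequently, every live entry is eventually deleted. As new entries are inserted at the front, the live entries eventually occupy the first $j$ places. From then on, tracks in $A$ emit colors of at most $2j+1$. Moreover, $2j+1$ is emitted infinitely often. This is immediate for $j=0$, and otherwise holds since entry $j$ keeps its place until it is deleted.

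If the word is not in $L'_n$, the other tracks eventually emit nothing, and the run is rejecting. Otherwise, some track outside $A$ is marked infinitely often. Let $b$ be its final bit. Choosing the above times among the times at which it is marked, we get that, almost surely, it is infinitely often marked while all tracks in $A$ have the bit $1-b$. Its depth then exceeds $j$, so the run is accepting. ∎

## 4. The Lower Bound for Probabilistic Automata

In this section we prove our main result, deferring one proposition to Section 5.

**Theorem 4.1. [Bounded Error]** *For every $\gamma>0$ and all sufficiently large $n$, every PMW over $\Sigma_n$ with gap at least $\gamma$ has at least*
$$\left(\frac{\log n}{8\log\log n}\right)^{n}$$
*states.*

In Appendix A we derive a $2^{\Omega(n\log\log n)}$ bound over an alphabet of five letters.

We measure an automaton by its ability to tell strands apart. A PMW over $\Sigma_k$ is *symmetric* if $S_k$ acts on its states so that, for all $q$, $M$, and $\pi$,
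$$T_{\pi M}(q)=T_M(q\pi)\qquad\text{and}\qquad T_{M\pi}(q)=T_M(q)\pi .$$
In the last expression, $\pi$ acts on the next state and leaves the colors unchanged.

Strands $x$ and $y$ are *equivalent at $q$* if they are equal or the transposition $(x\;y)$ fixes $q$. This is an equivalence relation, and we call its equivalence classes the *blocks* of $q$. A permutation that maps each block of $q$ to itself fixes $q$. The *width* of a symmetric PMW is the maximal number of blocks of a state. Note that the width does not bound the number of states.

**Proposition 4.2.** *A symmetric PMW over $\Sigma_2$ of width $1$ has gap at most $0$.*

*Proof.* Let $M$ have only the marked edge $1\to1$, and let $M'=M(1\;2)$. All states are fixed by $(1\;2)$, so $T_{M'}=T_M$. Yet $M^\omega\in L_2$ and $(M')^\omega\notin L_2$. ∎

We next show that a small automaton induces a symmetric one of small width. A family $F$ of functions from $X$ to $Y$ *shatters* $X'\subseteq X$ if there are two-element sets $Y_x\subseteq Y$, for $x\in X'$, such that every choice of one element from each $Y_x$ extends to a function in $F$. Natarajan's lemma states that if $F$ shatters no set of size $d+1$, then $|F|\le(|X|\,|Y|^2)^d$ [Nat89; SB14, Lemma 29.4].

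**Proposition 4.3.** *Let $1\le r<k<n$ and $d=(r+1)^2$. If a PMW over $\Sigma_n$ has gap $\gamma$ and fewer than $(r+1)^{n-k}/(nd)^d$ states, then there is a symmetric PMW over $\Sigma_k$ with gap at least $\gamma$ and width at most $r$.*

*Proof.* For $M\in\Sigma_k$, let $\widehat M\in\Sigma_n$ be $M$ padded with zeros, and let $W_M$ be the set of words with product $\widehat M$. Let $I=W_{\mathrm{id}}$. Apply Lemma 2.1 with the kernels $T_{\widehat M}U_I^\infty$ and with $Y=U_I^\infty$. We get a PMW over $\Sigma_k$, with gap at least $\gamma$, whose states are the $I$-classes. Denote its kernels by $X_M$.

For an $I$-class $C$ and $\pi\in S_k$, let $C\pi$ be the set of states to which words in $W_\pi$ lead from $C$. This set is closed under $I$. Consider $s,s'\in C\pi$. A word in $W_{\pi^{-1}}$ leads from $s$ into $C$, and from there a word in $W_\pi$ leads to $s'$. Their concatenation is in $I$. Hence $C\pi$ is an $I$-class, and we have defined an action of $S_k$.

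Every path from $C$ labeled by a word in $W_\pi$ extends to a path labeled by a word in $I$, and so emits only colors in $A(C)$. In particular $A(C\pi)\subseteq A(C)$, and applying $\pi^{-1}$ gives equality. Thus, $X_\pi$ moves from $C$ to $C\pi$ and emits exactly $A(C)$. It follows that $X_\pi X_\rho=X_{\pi\rho}$. Now let
$$T'_M=\frac1{(k!)^2}\sum_{\pi,\rho\in S_k}X_{\pi^{-1}}\,X_{\pi M\rho}\,X_{\rho^{-1}} .$$
This kernel is realizable by words with product $M$, so replacing $X_M$ by $T'_M$ does not decrease the gap. We have $T'_{\pi M}=X_\pi T'_M$ and $T'_{M\pi}=T'_MX_\pi$. In both products, $X_\pi$ emits only colors that $T'_M$ emits anyway. Hence the resulting PMW is symmetric.

It remains to show that for every $I$-class $C$, every set $R\subseteq[k]$ of $r+1$ strands contains two strands that are equivalent at $C$. Fix $q\in C$. For $f:[n]\setminus[k]\to R$, let $a_f$ be the letter with unmarked edges $y\to y$, for $y\in[k]$, and $f(x)\to x$, for $x\notin[k]$. By the bound on the number of states, there is a state $s$ such that $a_f$ leads from $q$ to $s$ for more than $(nd)^d$ functions $f$.

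By Natarajan's lemma, these functions shatter a set of size $d+1$. Two of its elements, $x$ and $x'$, have the same two-element set $\{y,y'\}$. Thus, two of the functions satisfy
$$f(x)=f'(x')=y\qquad\text{and}\qquad f(x')=f'(x)=y'.$$
Let $b$ have the unmarked edges $x\to y$, $x'\to y'$, and $z\to z$ for $z\in[k]\setminus\{y,y'\}$. Then $a_f\cdot b\in I$ and $a_{f'}\cdot b\in W_{(y\;y')}$. A state to which $b$ leads from $s$ is therefore in both $C$ and $C(y\;y')$, so these classes are equal. ∎

The core of the proof is that the width can be decreased by giving up some of the strands.

**Proposition 4.4. [Width Reduction]** *Let $c,k\ge2$ and $B\ge1$ be integers, and let $K=3c(c+3)^2(c+4)Bk$. If there is a symmetric PMW over $\Sigma_K$ with width at most $c$ and gap $\gamma>c/B$, then there is a symmetric PMW over $\Sigma_k$ with width at most $c-1$ and gap at least $\gamma-c/B$.*

*Proof of Theorem 4.1.* Let $r=\lfloor\log n/(7\log\log n)\rfloor$ and $B=\lceil r^2/\gamma\rceil$. Define
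$$k_1=2,\qquad k_c=3c(c+3)^2(c+4)B\,k_{c-1}\quad\text{for }2\le c\le r .$$
Then $r<k_r\le (O(r^6/\gamma))^r\le n^{6/7+o(1)}$.

Suppose that a PMW with gap at least $\gamma$ has fewer than $(r+1)^{n-k_r}/(nd)^d$ states, for $d=(r+1)^2$. Proposition 4.3 gives a symmetric PMW over $\Sigma_{k_r}$ with width at most $r$. Applying Proposition 4.4 for $c=r,\dots,2$ gives a symmetric PMW over $\Sigma_2$ with width $1$ and gap at least $\gamma-\sum_{c=2}^r c/B>0$. This contradicts Proposition 4.2.

Since $(r+1)^{k_r}(nd)^d=2^{o(n)}$, the number of states is at least $(r+1)^n/2^{o(n)}$, which implies the stated bound. ∎

## 5. Reducing the Width

In this section we prove Proposition 4.4. Fix a symmetric PMW $\mathcal P$ as in its statement, and let $m=c+3$.

The new automaton runs $\mathcal P$ on words that simulate $k$ strands in $k$ designated places, called seats. Suppose that $\mathcal P$ can be brought to use all its $c$ blocks for telling the seats apart. We show that it then cannot distinguish among the strands that feed the seats. We exploit this by hiding $k$ paths, called tokens, among these strands, repeating the computation, and merging the tokens into the seats. From then on, $\mathcal P$ cannot stop telling the tokens apart. This is a contradiction, as we start from a recurrent state in which it has forgotten them.

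### 5.1. Moves

We use a set of *positions*, partitioned into *regions* $V_1,\dots,V_B$. Region $V_j$ is *above* $V_{j'}$ if $j<j'$. Each region consists of the following.

- For each $u\in[k]$, a *grid* of positions $\langle u,p,p'\rangle$, for $p,p'\in[m]$. The positions with a given $p$ form *row* $p$ of grid $u$.
- Another $mk$ positions. Among them are $k$ *seats*, numbered $1,\dots,k$.

Every position has $3cm$ *copies*: $cm$ *plain*, $cm$ *marked*, and $cm$ *dead* ones. There are $B\cdot km(m+1)\cdot3cm=K$ copies, and we identify them with the strands of $\mathcal P$.

A *move* $a$ assigns to every position $v$ a set $a(v)$ of between $1$ and $m$ copies, which $v$ *takes*. We require that:

- the sets $a(v)$ are pairwise disjoint;
- a position takes copies only from its own region and from regions above it;
- in total, at most two copies are taken across regions.

As a letter in $\Sigma_K$, the move has, for each $x\in a(v)$, unmarked edges from $x$ to all plain copies of $v$ and marked edges from $x$ to all marked copies of $v$. No edge enters a dead copy.

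A word of moves also describes a layered graph on positions. It has an edge from $v'$ to $v$ when $v$ takes a plain or marked copy of $v'$, and the edge is marked when the copy is. An infinite word of moves is in $L_K$ iff this graph has a path with infinitely many marked edges. From now on, paths refer to this graph.

A permutation $\sigma$ of the positions that maps each region to itself acts on copies in the natural way. If $a$ is a move, then so are $\sigma a$ and $a\sigma$. Our basic tool is that $\mathcal P$ sees only the blocks of the copies being taken.

**Lemma 5.1.** *Let $q$ be a state, $a$ and $a'$ moves, and $\sigma$ a permutation as above. Suppose that for every position $v$, the sets $a(v)$ and $a'(v\sigma)$ contain equally many copies from each block of $q$. Then $T_{a'}(q)=T_a(q)\sigma$.*

*Proof.* As the sets in a move are disjoint, there is a permutation $\pi$ of the strands that preserves the blocks of $q$ and maps each $a'(v\sigma)$ onto $a(v)$. Then $a'=\pi a\sigma$ and $q\pi=q$. ∎

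For each state $q$ and position $v$, fix a block of $q$ that contains at least $m$ plain copies of $v$. It exists since $q$ has at most $c$ blocks. We call it the *shade* of $v$ at $q$.

In a *noise move*, every position takes one plain copy of itself, and possibly also one plain copy from a region above it. Let $N$ be the set of noise moves, and let $E=U_N^\infty$. We call the $N$-classes *noise classes*. The set $N$ is closed under conjugation by the permutations $\sigma$. By symmetry, $E(q\sigma)=E(q)\sigma$, and $\sigma$ permutes the noise classes. A noise class $C$ *forgets* the region $V_j$ if $C\sigma=C$ for every permutation $\sigma$ of $V_j$.

**Lemma 5.2.** *Every noise class forgets all but at most $c$ regions.*

*Proof.* Fix a state $q$ in the class $C$. At most $c$ regions have a shade at $q$ that occurs in no region above them. Let $v\ne v'$ be positions in any other region. Choose a noise move $a$ in which $v$ takes its own copy from its shade, and also a copy from above that lies in the shade of $v'$. Let $v'$ do the same with the roles reversed. By Lemma 5.1, $T_a(q)=T_a(q)(v\;v')$. Thus, $C$ and $C(v\;v')$ intersect, and so they are equal. As transpositions generate all permutations, $C$ forgets the region. ∎

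### 5.2. Tokens

A *placement* $\lambda$ labels some positions by elements of $[k]$, so that in every region each $u\in[k]$ labels between $1$ and $m$ positions. We think of these positions as holding token $u$ of the region. The placement $\lambda_0$ labels seat $u$ of every region by $u$, and labels nothing else.

Fix a placement and a region $V_j$. A *carrier* of $u$ is a plain copy of a position of $V_j$ labeled $u$. A copy is *free* if it is a copy of an unlabeled position of $V_j$, a dead copy of a position of $V_j$, or a copy from a region above $V_j$.

A move *preserves tokens from $\lambda$ to $\lambda'$ in $V_j$* if the following hold, where carriers and free copies are defined by $\lambda$.

- A position of $V_j$ that $\lambda'$ labels by $u$ takes exactly one carrier of $u$, and its other copies are free.
- A position of $V_j$ that $\lambda'$ does not label takes only free copies.

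In this case, every edge inside $V_j$ that leaves a labeled position is unmarked and enters a position with the same label. We extend the definition to words by allowing intermediate placements. When no region is mentioned, we mean all regions. Note that a noise move preserves tokens from every placement to itself.

Let $J$ be the set of nonempty words of moves that preserve tokens from $\lambda_0$ to $\lambda_0$. Apply $U_J^\infty E$ to the initial distribution of $\mathcal P$. The resulting state is in a noise class. As $N\subseteq J$, it is also in a $J$-class. By Lemma 5.2 and averaging, there is a region $V_i$ that its noise class forgets with probability at least $1-c/B$.

We fix this $i$. Call a state *good* if it is in a $J$-class and in a noise class that forgets $V_i$. By parts (1) and (3) of Lemma 2.1, we may assume from now on that *all initial states of $\mathcal P$ are good*, and that its gap is at least $\gamma-c/B$.

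### 5.3. The new automaton

We use the following terms for moves.

- A move is *mixing* if every grid position $\langle u,p,p'\rangle$ of $V_i$ takes one plain copy of each of $\langle u,1,p\rangle,\dots,\langle u,m,p\rangle$.
- A move is *still* if every grid position of $V_i$ takes one plain copy of itself, and otherwise only dead copies and copies from above.
- A move is *closing* if it is still, and all positions other than the seats of all regions and the grid positions of $V_i$ take only dead copies.
- A *read* is a plain or marked copy of a grid position of $V_i$ that is taken by a non-grid position of $V_i$.

A *round* is a mixing move without reads followed by still moves, the last of which is closing. It must have at most two reads in total, and must preserve tokens from $\lambda_0$ to $\lambda_0$ in all regions other than $V_i$. A round is *idle* if it does so in $V_i$ too.

The *effect* of a round is the letter in $\Sigma_k$ that describes its paths from the seats of $V_i$ to the seats of $V_i$, as in the definition of a product. The effect of an idle round is the identity.

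Every $M\in\Sigma_k$ is the effect of a round. To see this, use $k$ non-grid, non-seat positions of $V_i$ as buffers. In the mixing move, the buffers take dead copies. For each edge $x\to y$ of $M$, there is then a move in which buffer $y$ takes a plain copy of itself and a copy of seat $x$, marked iff the edge is. In the closing move, each seat $y$ takes a plain copy of buffer $y$. In all other cases, a position takes a plain copy of itself, unless the definition of a round prescribes otherwise.

Let $W_M$ consist of the words formed by a round with effect $M$ followed by any sequence of noise moves and idle rounds.

**Lemma 5.3.** *If $w_t\in W_{M_t}$ for all $t$, then $w_1\cdot w_2\cdots\in L_K$ iff $M_1\cdot M_2\cdots\in L_k$.*

*Proof.* A path in $M_1\cdot M_2\cdots$ with infinitely many marked edges induces such a path through the seats of $V_i$. Conversely, consider a path in $w_1\cdot w_2\cdots$ with infinitely many marked edges. No edge goes to a region above, so the path eventually stays in one region.

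If this region is not $V_i$, the path is at a seat after the next closing move. It then stays on labeled positions and sees no more marked edges. So the region is $V_i$. Inside $V_i$, the edges that enter grid positions are unmarked and come from grid positions. Hence the path eventually avoids the grids. It is then at a seat at the end of every round, and stays there during noise moves. It thus induces the required path in $M_1\cdot M_2\cdots$. ∎

Let $G_M$ be the set of rounds with effect $M$, and let $G$ be the set of idle rounds. Define
$$F=(U_GE)^\infty\qquad\text{and}\qquad X_M=U_{G_M}EF .$$
The classes of $U_GE$ are called *idle classes*. The kernel $X_M$ is $W_M$-realizable. By Lemmas 5.3 and 2.1, with $Y=F$, we get a PMW $\mathcal P'$ over $\Sigma_k$ whose states are idle classes and whose gap is at least $\gamma-c/B$.

Let $S_k$ act by permuting the seats of $V_i$. The set $G$ is closed under letter-by-letter conjugation by $S_k$. Hence $F$ commutes with the action, and $S_k$ permutes the idle classes and their stationary distributions. Replacing the first move $a$ of a round by $\pi a$ is a length-preserving bijection from $G_M$ to $G_{\pi M}$. Likewise, replacing its last move $a$ by $a\pi$ is a bijection from $G_M$ to $G_{M\pi}$. It follows that $\mathcal P'$ is symmetric.

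We keep in $\mathcal P'$ only the reachable idle classes and their images under $S_k$. This set is closed under transitions, and an image of a class has as many blocks as the class. So it remains to prove that every reachable idle class has at most $c-1$ blocks.

### 5.4. The width of the new automaton

We first show that a class with $c$ blocks is a trap for $\mathcal P$. A *configuration* is a pair of a state of $\mathcal P$ and a placement.

**Lemma 5.4.** *Let $D$ be an idle class with at least $c$ blocks. There is a set $Z^*$ of configurations with the following properties.*

1. *If an idle round without reads, followed by noise moves, leads from a state of $D$ to $q$, then $(q,\lambda_0)\in Z^*$.*
2. *If $(q,\lambda)\in Z^*$, and a move that preserves tokens from $\lambda$ to $\lambda'$ leads from $q$ to $q'$, then $(q',\lambda')\in Z^*$.*
3. *If $q$ is good, then $(q,\lambda_0)\notin Z^*$.*

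*Proof.* Write $u\approx u'$ if $u$ and $u'$ are in the same block of $D$. Carriers and free copies below refer to the region $V_i$.

Let $\lambda$ be a placement that labels no grid position of $V_i$. A *completion* of $\lambda$ is a word of still moves that ends with a closing move, has at most two reads, and preserves tokens from $\lambda$ to $\lambda_0$. Let $Z$ be the set of configurations $(q,\lambda)$, with $\lambda$ as above, such that for every completion $w$ of $\lambda$, the kernel $T_wE$ leads from $q$ only to states of $D$. Let
$$Z^*=\{(q\sigma,\lambda\sigma):(q,\lambda)\in Z\text{ and }\sigma\text{ is a permutation of }V_i\}.$$

Appending a completion to the word in (1) gives an idle round. As $D$ is an idle class, (1) follows. Also, prepending a token-preserving still move without reads to a completion gives a completion. Hence,

$(*)$ $\;Z$ is closed under token-preserving still moves without reads.

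There are completions that consist of a single move. Every seat takes a plain copy of a position that holds its token, every grid position of $V_i$ takes a plain copy of itself, and every other position takes a dead copy of itself. We may prescribe the carriers of two seats of $V_i$, and give each of these seats one additional prescribed free copy. There are enough copies to keep the sets disjoint, and there are at most two reads and at most two copies taken across regions.

Let $(q,\lambda)\in Z$. Suppose that in such a completion $a$, seats $u$ and $u'$ of $V_i$ take equally many copies from each block of $q$. By Lemma 5.1, $T_a(q)$ is invariant under $(u\;u')$, and hence so is $(T_aE)(q)$. Thus, $D$ intersects $D(u\;u')$, and $u\approx u'$. We use this observation twice.

First, if carriers of $u$ and $u'$ are in the same block of $q$, then $u\approx u'$. Every block of $D$ has carriers. As $D$ has at least $c$ blocks and $q$ has at most $c$, the carriers define a bijection between the blocks of $q$ and those of $D$.

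Second, *all free copies are in the same block of $q$*. Indeed, suppose that $y$ and $y'$ are free and in different blocks. By the bijection, there are $u\not\approx u'$, a carrier $x$ of $u$ in the block of $y'$, and a carrier $x'$ of $u'$ in the block of $y$. Let seat $u$ take $\{x,y\}$ and seat $u'$ take $\{x',y'\}$. The observation gives $u\approx u'$, a contradiction.

We now prove (2). By symmetry, we may assume that $(q,\lambda)\in Z$. Let $a$ be the given move. The placement $\lambda'$ labels at most $mk$ positions of $V_i$, so there is a permutation $\sigma$ of $V_i$ such that $\lambda'\sigma$ labels no grid position of $V_i$. Obtain a move $a'$ from $a\sigma$ by changing only the free copies taken by positions of $V_i$:

- A non-grid position replaces each of them by a dead copy of itself.
- A grid position, which takes only free copies, replaces one by a plain copy of itself and the others by dead copies of itself.

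Positions in other regions take at most two copies from $V_i$, and $cm\ge m+2$, so the sets can be kept disjoint. The new copies are free too. As all free copies are in one block, Lemma 5.1 gives $T_{a'}(q)=T_a(q)\sigma$. The move $a'$ is still, has no reads, and preserves tokens from $\lambda$ to $\lambda'\sigma$. By $(*)$, we have $(q'\sigma,\lambda'\sigma)\in Z$, proving (2).

For (3), suppose that $q$ is good and $(q\sigma,\lambda)\in Z$, where $\lambda=\lambda_0\sigma$. The noise class $C$ of $q$ forgets $V_i$, so it contains $q\sigma$. By $(*)$, we have $(s,\lambda)\in Z$ for all $s\in C$.

Given $u\ne u'$, let $\tau$ swap the two positions of $V_i$ that $\lambda$ labels by $u$ and $u'$. Let $a$ be a single-move completion of $\lambda$ with no additional free copies. Then $a'=\tau a\,(u\;u')$ is also a completion of $\lambda$, and
$$(T_{a'}E)(q)=(T_aE)(q\tau)\,(u\;u').$$
Both $q$ and $q\tau$ are in $C$. So the left side is supported in $D$ and the right side in $D(u\;u')$, and thus $u\approx u'$. Hence $D$ has a single block, contradicting $c\ge2$. ∎

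Rounds need not preserve the tokens of $V_i$. The next lemma shows that a state reached by rounds can nevertheless be reached while preserving them, by hiding them in the grids.

**Lemma 5.5.** *Let $q_0$ be good, let $w_1,\dots,w_t$ be rounds, and suppose that $T_{w_h}E$ leads from $q_{h-1}$ to $q_h$ for all $h\in[t]$. Then some word leads from $q_0$ to $q_t$ and preserves tokens from $\lambda_0$ to a placement $\kappa$ of the following form. Outside $V_i$ it agrees with $\lambda_0$. In $V_i$, each $u$ labels a single position, which is in grid $u$.*

*Proof.* For each $h\in[t]$ and $u\in[k]$, choose a row $p_h(u)$ of grid $u$ of $V_i$ such that

- no read in $w_h$ comes from this row, and
- every shade at $q_h$ that occurs in this row also occurs in another row of the grid.

The first condition excludes at most two rows and the second at most $c$. As $m=c+3$, a choice exists. Let $p_0(u)=p_{t+1}(u)=1$. For $0\le h\le t$, let $\kappa_h$ be the placement of the stated form in which $u$ labels $\langle u,p_h(u),p_{h+1}(u)\rangle$. We show by induction on $h$ that a token-preserving word leads from $(q_0,\lambda_0)$ to $(q_h,\kappa_h)$.

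For $h=0$, take a permutation $\sigma$ of $V_i$ with $\lambda_0\sigma=\kappa_0$, and a noise move $a$. The move $a\sigma$ preserves tokens from $\lambda_0$ to $\kappa_0$. As the noise class of $q_0$ forgets $V_i$, this move leads from $q_0$ into the same class. Noise moves then lead back to $q_0$.

For $h\ge1$, let $\kappa'$ agree with $\lambda_0$ outside $V_i$, and in $V_i$ label by $u$ exactly the positions in row $p_h(u)$ of grid $u$. In $V_i$, the mixing move of $w_h$ preserves tokens from $\kappa_{h-1}$ to $\kappa'$. The subsequent still moves preserve them from $\kappa'$ to $\kappa'$, as no labeled row is read. In the other regions, $w_h$ preserves tokens by the definition of a round. Thus, $w_h$ followed by suitable noise moves leads from $(q_{h-1},\kappa_{h-1})$ to $(q_h,\kappa')$.

It remains to shrink each labeled row to one position. Let $a$ be a noise move in which every position takes only a plain copy of itself, from its shade at $q_h$. Obtain $a'$ from $a$ as follows. Each position that is labeled in $\kappa'$ but not in $\kappa_h$ takes instead a plain copy, in the same block, of a position in another row of its grid. By the choice of the row, some position in another row has this block as its shade. It has $m$ plain copies in the block, and at most $m-1$ positions of the grid need one, so the sets can be kept disjoint.

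The move $a'$ preserves tokens from $\kappa'$ to $\kappa_h$. By Lemma 5.1, $T_{a'}(q_h)=T_a(q_h)$. As $q_h$ is reached by $E$, it is in a noise class. So $a'$ leads from $q_h$ into this class, and noise moves lead back to $q_h$. ∎

*Proof of Proposition 4.4.* Suppose that a reachable idle class $D$ has at least $c$ blocks, and let $Z^*$ be given by Lemma 5.4. By the definition of $\mathcal P'$, a sequence of kernels $T_wE$, for rounds $w$, leads from a good state $q_0$ to a state of $D$. Extend this sequence by one idle round without reads, and let $q$ be a state reached. By Lemma 5.4(1), $(q,\lambda_0)\in Z^*$. By Lemma 5.5, a token-preserving word $w$ leads from $(q_0,\lambda_0)$ to $(q,\kappa)$, where $\kappa$ has token $u$ of $V_i$ in a single grid position $g_u$.

Consider the following move $a$. Seat $u$ of $V_i$ takes a plain copy of itself and a plain copy of $g_u$. Each $g_u$ takes a dead copy of itself. Every other position takes a plain copy of itself. Let $a$ lead from $q$ to $s$.

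The move $a$ preserves tokens in two ways. Under $\lambda_0$, the copy of seat $u$ is the carrier and the copy of $g_u$ is free. So $a$ preserves tokens from $\lambda_0$ to $\lambda_0$, and $(s,\lambda_0)\in Z^*$ by Lemma 5.4(2). Under $\kappa$, the roles of the two copies are reversed. So $a$ also preserves tokens from $\kappa$ to $\lambda_0$, and $w\cdot a\in J$.

The word $w\cdot a$ leads from $q_0$ to $s$, and $q_0$ is in a $J$-class. Hence a sequence of words in $J$ leads from $s$ back to $q_0$. By Lemma 5.4(2), $(q_0,\lambda_0)\in Z^*$, contradicting Lemma 5.4(3). Thus, $\mathcal P'$ has width at most $c-1$. ∎

## Appendix A. A Fixed Alphabet

We reduce the alphabet by a substitution, as in [Yan08].

**Corollary A.1.** *Fix $\varepsilon<1/2$. There are NBWs with $2n+1$ states over five letters such that every PMW that recognizes their language with error at most $\varepsilon$ has $2^{\Omega(n\log\log n)}$ states.*

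*Proof.* Restrict $L_{2n}$ to five letters. Two of them generate $S_{2n}$. The other three are obtained from the identity by adding the edge $1\to2$, deleting the edge $1\to1$, and marking the edge $1\to1$. Using permutations, we can apply these three operations to any strands.

For $M\in\Sigma_n$, let $w_M$ be a word that performs the following steps.

1. Cut the strands $n+1,\dots,2n$.
2. Add an edge $x\to n+y$ whenever $M(x,y)=1$.
3. Mark the strands $1,\dots,n$.
4. Add an edge $x\to n+y$ whenever $M(x,y)=2$.
5. Cut the strands $1,\dots,n$, and swap $y$ with $n+y$ for all $y\in[n]$.

The product of $w_M$ is $M$ padded with zeros. Given a PMW with error at most $\varepsilon$ for the restricted language, the kernels $T_{w_M}$ therefore define a PMW over $\Sigma_n$ with the same states and gap at least $1-2\varepsilon$. The claim follows from Theorem 4.1. ∎
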